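\documentclass[a4paper,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP}
\newcommand{\RP}{\mathbb RP}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}

\title{Nilpotency classes of self homotopy groups of simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
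Let $G$ be a compact connected simple Lie group and let $\HH(G)=[G,G]$ be its group of homotopy classes of self-maps under pointwise multiplication. \=Oshima conjectured that the nilpotency class of $\HH(G)$ is at least the rank of $G$. We show that the class is at least $(1-o(1))\sqrt{\rank G}$. In particular it is unbounded among groups which are both simple and simply connected. For $Spin(2n)$ we obtain a lower bound linear in $n$. We also prove the conjecture itself for $SO(2n)$ and $PSO(2n)$, for $PU(q)$ with $q$ a prime power, and for the adjoint form of $E_6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $G$ be a compact connected Lie group. The self homotopy group of $G$, denoted $\HH(G)$, is the set $[G,G]$ with the group structure given by pointwise multiplication. Equivalently, it is the group of path components of the gauge group of the trivial principal $G$-bundle over $G$. By a theorem of Whitehead \cite{Wh} this group is nilpotent, and its class $\nil\HH(G)$ is at most the Lusternik--Schnirelmann category of $G$. Our aim is to bound the class from below when $G$ is simple, that is, when its Lie algebra is simple.

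The group $\HH(G)$ has been computed in a few cases of low rank. Its class is $2$ for $SU(3)$ and $Sp(2)$ \cite{MO}, and $3$ for $G_2$ \cite{Os1}. \=Oshima conjectured (see \cite{Os1,KK}) that
\begin{equation}\label{e:conj}
\nil\HH(G)\geq\rank G\quad\text{for every simple }G.
\end{equation}
Much of the subsequent work concerns the commutativity of $\HH(G)$ and of its localisations (see for instance \cite{OY,KO,HK,KKN}). The first examples of large class are due to Hamanaka, Kishimoto and Kono, who showed that $\nil\HH(PU(p))\geq p-2$ for odd primes $p$ \cite{HKK}. Kishimoto and Kono then proved \eqref{e:conj} for $PU(p)$ \cite{KK}, and \=Oshima observed that products such as $G_2\times\cdots\times G_2$ also give large classes \cite{Os2}. The first family is not simply connected, the second is not simple, and both have torsion in homology. These results leave open whether the class is bounded on simply connected simple groups. For such groups we know of no earlier lower bound greater than $5$.

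Our method resembles an idea used by Membrillo-Solis to study gauge groups over $S^3$-bundles over $S^4$. A sphere bundle with a cross section splits after suspension, and what remains of its twisting is a class in the image of the $J$-homomorphism (see \cite[Lemma 3.1 and Proposition 3.2]{MS}, which build on \cite{JW}). We apply the stable splitting of a trivial sphere bundle to bundle automorphisms. An automorphism acts on the two stable summands by a triangular matrix whose non-trivial diagonal entry is a $J$-class. An iterated commutator of automorphisms is therefore measured by a power of a $J$-class in a commutative ring.

Our first main result shows that the class tends to infinity with the rank.

\begin{theorem}\label{t:main}
For every $\varepsilon>0$ there is an integer $r_0$ such that every compact connected simple Lie group $G$ of rank at least $r_0$ satisfies
$$\nil\HH(G)\geq(1-\varepsilon)\sqrt{\rank G}.$$
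\end{theorem}

There are finitely many simple groups of each rank, so we obtain the following corollary.

\begin{cor}
For each integer $c$ there are, up to isomorphism, only finitely many compact connected simple Lie groups $G$ with $\nil\HH(G)\leq c$.
\end{cor}

In Section \ref{s:simply} we deduce Theorem \ref{t:main} from an explicit $p$-local bound.

\begin{theorem}\label{t:local}
Let $p$ be an odd prime and let $N>(p-1)^2$ be an integer such that $N\not\equiv1\pmod p$ and $N\not\equiv0\pmod{p-1}$. Then $\nil\HH(G)_{(p)}\geq p$ in the following cases:
\begin{enumerate}[(1)]
\item $G=SU(N)$, or $N$ is even and $G=Sp(N/2)$;
\item $N$ is even and $G=Spin(N+1)$ or $Spin(N+2)$.
\end{enumerate}
\end{theorem}

For the even spin groups the prime $2$ gives a bound of the order of magnitude predicted by \eqref{e:conj}.

\begin{theorem}\label{t:spin}
For $n\geq4$ we have $\nil\HH(Spin(2n))\geq\lfloor(n-4)/3\rfloor$.
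\end{theorem}

When $G$ is not simply connected there is a similar triangular action in $K$-theory, in which a line bundle takes the place of the $J$-class. In Section \ref{s:outer} we use it to prove new cases of the conjecture.

\begin{theorem}\label{t:conj}
The inequality \eqref{e:conj} holds for the following groups. More precisely,
\begin{enumerate}[(1)]
\item if $G=SO(2n)$ or $PSO(2n)$ with $n\geq3$, then $\nil\HH(G)\geq n$;
\item if $G=PU(q)$ with $q\geq3$ a prime power, then $\nil\HH(G)\geq q$;
\item if $G$ is the adjoint group $E_6/\Z_3$, then $\nil\HH(G)\geq7$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part \textit{(2)} of Theorem \ref{t:conj} extends the result of \cite{KK} from primes to prime powers, and its bound exceeds the rank by one. We do not prove or disprove \eqref{e:conj} in general. In particular, we leave it open for the families $SU(n)$, $Sp(n)$, $Spin(n)$ and $SO(2n+1)$.
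\end{remark}

\section{Automorphisms of sphere bundles with a cross section}
\label{s:spheres}

Throughout, $X$ is a connected finite $CW$-complex and $\pi^*(X)$ is its unreduced stable cohomotopy ring. The subring $\pi^0(X)$ is commutative. For a connected Lie group $G$, pointed and unpointed homotopy classes of maps $X\to G$ agree, and we write $[X,G]$ for the resulting group. A class on a factor of a product and its pullback to the product are denoted by the same letter. Nilpotent groups and spaces are localised as in \cite{HMR}. In particular $\HH(G)_{(p)}\cong[G_{(p)},G_{(p)}]$, and the kernel of $\HH(G)\to\HH(G)_{(p)}$ consists of the elements of finite order prime to $p$.

For elements $a,b$ of a group, put
$$c_1(a,b)=[a,b]=aba^{-1}b^{-1},\qquad c_{k+1}(a,b)=[a,c_k(a,b)].$$
If $c_k(a,b)$ is non-trivial, then the group has class at least $k+1$. All our commutators in $\HH(G)$ have the form $c_k(\id,g)$, where $\id$ is the identity map of $G$. We test them on maps $\varphi:X\to G$, using
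\begin{equation}\label{e:test}
c_k(\id,g)\circ\varphi=c_k(\varphi,g\circ\varphi).
\end{equation}

Let $S^d\subset\mathbb R^{d+1}$ be the unit sphere, with basepoint $o$, and let $\iota\in\pi^d(S^d)$ be the reduced class of the identity map. The cross section $X\times\{o\}$ of the bundle $X\times S^d\to X$ gives a stable splitting
$$(X\times S^d)_+\simeq X_+\vee\Sigma^dX_+.$$
Thus $\pi^*(X\times S^d)$ is a free $\pi^*(X)$-module with basis $1,\iota$. A map $a:X\to O(d+1)$ defines a bundle automorphism $\hat a(x,v)=(x,a(x)v)$. We define $e(a)\in\pi^d(X)$ and $J(a)\in\pi^0(X)$ by
\begin{equation}\label{e:def}
\hat a^*\iota=e(a)+J(a)\iota.
\end{equation}
These classes depend only on the homotopy class of $a$. We use the same notation for a map into a group with a given orthogonal action on $\mathbb R^{d+1}$.

\begin{lemma}\label{l:cocycle}
The class $e(a)$ is the pullback of $\iota$ along $x\mapsto a(x)o$. For $a,b:X\to O(d+1)$ we have
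$$e(ab)=e(a)+J(a)e(b),\qquad J(ab)=J(a)J(b).$$
\end{lemma}

\begin{proof}
The first statement follows by restricting \eqref{e:def} to the cross section. For the second, $\widehat{ab}=\hat a\circ\hat b$ and $\hat b^*$ is $\pi^*(X)$-linear. Hence
\[
\widehat{ab}^{\,*}\iota=\hat b^*\bigl(e(a)+J(a)\iota\bigr)=e(a)+J(a)e(b)+J(a)J(b)\iota.\qedhere
\]
\end{proof}

The next formula is a stable form of the classical relation between relative Samelson products and the $J$-homomorphism, for which see \cite{Ja}.

\begin{proposition}\label{p:comm}
Let $k\geq1$ and $c=c_k(a,b)$. Then $J(c)=1$ and
$$e(c)=(J(a)-1)^{k-1}\bigl((J(a)-1)e(b)-(J(b)-1)e(a)\bigr).$$
Moreover, $e(c^i)=i\,e(c)$ for every integer $i$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:cocycle}, $J$ is a homomorphism to the abelian group of units of $\pi^0(X)$, and $e$ is additive on its kernel. This gives $J(c)=1$ and the last statement. Applying $e$ to $ab=[a,b]\,ba$ we obtain
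$$e([a,b])=e(ab)-e(ba)=(J(a)-1)e(b)-(J(b)-1)e(a).$$
If $b$ is a commutator, the second term vanishes. The formula follows by induction on $k$.
\end{proof}

The coboundary of the pair $(X\times D^{d+1},X\times S^d)$ sends $1$ to zero and $\iota$ to the Thom class. Therefore $a$ multiplies the Thom class by $J(a)$. That is, $J(a)$ is the fibrewise stable degree of $a$ on the one-point compactification of $\mathbb R^{d+1}$. This degree is defined for an automorphism of any vector bundle over $X$, and it is multiplicative under direct sums. In particular, $J(a)$ depends only on the class of $a$ in the stable orthogonal group.

For a real line bundle $\lambda$ over $X$, let $\tr(\lambda)\in\pi^0(X)$ be the transfer of $1$ along the associated double cover. We record two standard facts.

\begin{lemma}\label{l:J}
\begin{enumerate}[(1)]
\item Let $a:X\to U(N)$. Then $J(a)-1$ maps to zero in every complex oriented cohomology theory. The cofibre of $J(a)-1:\Sigma^\infty X\to S^0$ is the Thom spectrum of the bundle over $\Sigma X$ with clutching function $a$, shifted so that the Thom class has degree zero.
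\item Let $\lambda\subset X\times\mathbb R^{d+1}$ be a line bundle and let $R_\lambda:X\to O(d+1)$ act as $-1$ on $\lambda$ and as $1$ on $\lambda^\perp$. Then $J(R_\lambda)=1-\tr(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A unitary automorphism preserves the complex Thom class, which gives the first claim in (1). Trivialise the bundle over the two cones of $\Sigma X$. This exhibits its Thom spectrum as the homotopy pushout of the maps $1,J(a):\Sigma^\infty X_+\to S^0$. Cancelling the sphere which corresponds to the basepoint of $X$ gives the second claim.

In (2), the class $J(R_\lambda)$ is the fibrewise degree of $-1$ on $\lambda$. It is induced by the equivariant degree of $-1$ on the sign representation of $\Z_2$. This map has underlying degree $-1$ and has degree $1$ on fixed points. So its class in the Burnside ring is $1-[\Z_2]$, and the free orbit $[\Z_2]$ induces $\tr(\lambda)$.
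\end{proof}

\section{Non-trivial products in stable cohomotopy}
\label{s:products}

To apply Proposition \ref{p:comm} we need to know that certain products of $J$-classes are non-zero. In this section we prove such results, first at odd primes and then at the prime $2$.

Let $p$ be an odd prime and let $H^*$ denote cohomology with coefficients in $\F_p$. The Steenrod operation $D=\mathcal P^1$ generates the Hopf algebra $\Lambda=\F_p[D]/(D^p)$, in which $D$ is primitive. For a $\Lambda$-module $Q$ write $H^s(\Lambda;Q)=\Ext^s_\Lambda(\F_p,Q)$. Then
$$H^0(\Lambda;Q)=\ker D,\qquad H^1(\Lambda;Q)=\ker D^{p-1}/\operatorname{im}D.$$
The class of an extension $0\to Q\to Q'\to\F_p\to0$ is $[Du]$, where $u\in Q'$ is a lift of $1$. Detecting Adams--Novikov classes in the cohomology of such a small quotient is in the spirit of \cite{Ra1}. The related action of a cyclic group of order $p$ on the Morava $K$-theory of $\CP^\infty$ is studied in \cite{BC}.

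Let $x_{2i-1}\in H^{2i-1}(U(N))$ be the cohomology suspension of the Chern class $c_i$. This class is primitive, and we use the same name for its restriction to a subgroup.

\begin{lemma}\label{l:symbol}
Let $Z$ be a finite product of circles and finite-dimensional complex projective spaces. Let $F^s$ be the Adams--Novikov filtration of $\pi^*(Z)_{(p)}$. For $0\leq s\leq2p-2$ there are additive maps
$$\omega_s:F^s\longrightarrow H^s(\Lambda;H^*Z)$$
which vanish on $F^{s+1}$ and have the following properties.
\begin{enumerate}[(1)]
\item If $u\in F^s$, $v\in F^t$ and $s+t\leq2p-2$, then $uv\in F^{s+t}$ and $\omega_{s+t}(uv)=\omega_s(u)\omega_t(v)$.
\item The map $\omega_0$ is the mod $p$ Hurewicz map.
\item For $a:Z\to U(N)$ we have $J(a)-1\in F^1$ and $\omega_1(J(a)-1)=\pm[a^*x_{2p-3}]$, with a sign independent of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Adams--Novikov spectral sequence of the Spanier--Whitehead dual of $Z_+$,
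$$E_2^s=\Ext^s_{BP_*BP}(BP_*,BP^{-*}Z)\Longrightarrow\pi^*(Z)_{(p)}.$$
It is multiplicative because this dual is a ring spectrum (see \cite[Sections 2.3 and 4.4]{Ra2}).

Localised at $p$, the space $\Sigma\CP^m$ is a wedge of complexes, each having all its cells in one congruence class of dimensions modulo $2p-2$ \cite{MNT}. Taking smash products, we obtain a splitting of the same kind for $\Sigma^\infty Z_+$. Since $BP_*BP$ is concentrated in degrees divisible by $2p-2$, the differential $d_r$ vanishes on each summand unless $r\equiv1\pmod{2p-2}$. Hence no differential has its target in filtration $s\leq2p-2$. For these $s$ the group $F^s/F^{s+1}$ is a subgroup of $E_2^s$.

Killing $p$, all the $v_i$, the element $t_1^p$ and the $t_i$ with $i\geq2$ gives a map of Hopf algebroids
$$(BP_*,BP_*BP)\longrightarrow(\F_p,\F_p[t_1]/(t_1^p)).$$
The target is dual to $\Lambda$. As the homology of $Z$ is torsion-free, $\F_p\otimes_{BP_*}BP^{-*}Z=H^{-*}Z$. We obtain a ring homomorphism $E_2^*\to H^*(\Lambda;H^*Z)$, and we define $\omega_s$ as the composite
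$$F^s\longrightarrow E_2^s\longrightarrow H^s(\Lambda;H^*Z).$$
Properties (1) and (2) follow.

By Lemma \ref{l:J}, $J(a)-1$ lies in $F^1$. Its class in $E_2^1$ is the extension given by the $BP$-cohomology of its cofibre. So $\omega_1(J(a)-1)$ is the extension of $\Lambda$-modules given by the mod $p$ cohomology of the Thom spectrum in that lemma. The operation $D$ multiplies the Thom class by the sum of the $(p-1)$-st powers of the Chern roots. Products vanish in $\widetilde H^*(\Sigma Z)$, so by Newton's formula this sum is $\pm c_{p-1}$. This Chern class is the suspension of $a^*x_{2p-3}$, which proves (3).
\end{proof}

Write $y$ for the generator of degree $2$ in the cohomology of a complex projective space, so that $Dy^i=iy^{i+p-1}$.

\begin{lemma}\label{l:algebra}
Let $m=p(p-2)$ and suppose that $N\not\equiv1\pmod p$. For every $k\geq1$ the external product
$$[y^{p-2}]\times\cdots\times[y^{p-2}]\times y^{N-1}\in H^k\bigl(\Lambda;H^*(\CP^m)^{\otimes k}\otimes H^*(\CP^{N-1})\bigr)$$
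is non-zero. Here $[y^{p-2}]\in H^1(\Lambda;H^*\CP^m)$ and $y^{N-1}\in H^0(\Lambda;H^*\CP^{N-1})$.
\end{lemma}

\begin{proof}
Let $M\subset H^*(\CP^m)$ be spanned by the $y^i$ with $i\equiv-1\pmod{p-1}$. This is a direct summand as a $\Lambda$-module, with basis $y^{p-2+j(p-1)}$ for $0\leq j\leq p-2$. The exponent is congruent to $-2-j$ modulo $p$. So $D$ sends each basis element except the last to a non-zero multiple of the next. Thus there is an exact sequence
$$0\longrightarrow M\longrightarrow\Lambda\longrightarrow\F_p\longrightarrow0$$
in which $y^{p-2}$ maps to $D$, and the class of this extension is $[y^{p-2}]$.

Tensor the sequence with a finite-dimensional $\Lambda$-module $Q$. Up to sign, the external product with $[y^{p-2}]$ is the connecting homomorphism
$$H^s(\Lambda;Q)\longrightarrow H^{s+1}(\Lambda;M\otimes Q).$$
The module $\Lambda\otimes Q$ is free, hence injective. Therefore this homomorphism is an isomorphism for $s\geq1$. For $s=0$ its kernel is the image of $H^0(\Lambda;\Lambda\otimes Q)=D^{p-1}(\Lambda\otimes Q)$, which is $D^{p-1}Q$.

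It remains to show that $y^{N-1}\notin D^{p-1}H^*(\CP^{N-1})$. We have
$$D^{p-1}y^i=i(i-1)\cdots(i-p+2)\,y^{i+(p-1)^2}.$$
The coefficient is non-zero only if $i\equiv-1\pmod p$, and then $p$ divides the exponent $i+(p-1)^2$. By hypothesis $p$ does not divide $N-1$.
\end{proof}

Now we turn to the prime $2$. Let $E$ be a Morava $E$-theory of height $2$ at this prime. Write $+_F$ for its formal group law over $E^0$ and $[2](T)$ for its $2$-series. We use the ring which classifies level-$2$ structures on this formal group.

\begin{lemma}[Drinfeld {\cite[Proposition 4.3]{Dr}}]\label{l:drinfeld}
There is a complete local $E^0$-algebra $R$ which is regular of dimension $2$ and has a regular system of parameters $y_1,y_2$ with the following property. If $y_3=y_1+_Fy_2$, then $[2](T)$ is a unit multiple of $T(T-y_1)(T-y_2)(T-y_3)$ in $R[[T]]$.\qed
\end{lemma}

For $l\geq2$ let $Y_l=\RP^{4l}\times\RP^{2l}$. Let $\lambda_1,\lambda_2$ be the tautological line bundles of the two factors, and let $\lambda_3=\lambda_1\otimes\lambda_2$. Put
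$$u_l=(\tr(\lambda_1)-1)(\tr(\lambda_2)-1)(\tr(\lambda_3)-1)\in\pi^0(Y_l).$$

\begin{proposition}\label{p:two}
The element $4(u_l-1)^{l-2}$ of $\pi^0(Y_l)$ is non-zero.
\end{proposition}

\begin{proof}
We have $E^*(\RP^{2i})=E^*[[y]]/([2](y),y^{i+1})$, where $y$ is the Euler class of the complexified tautological bundle. The reduced part has generators $y,\dots,y^i$ and a triangular matrix of relations with diagonal entries $2$. Hence it has projective dimension one over $E^*$. The K\"unneth spectral sequence \cite[Chapter IV]{EKMM} then collapses, and it shows that
$$A=E^0[[y_1,y_2]]/\bigl([2](y_1),[2](y_2),y_1^{2l+1},y_2^{l+1}\bigr)$$
is a subring of $E^0(Y_l)$. The Euler class of $\lambda_3\otimes\mathbb C$ is $y_3=y_1+_Fy_2$. By Quillen's formula for the transfer \cite{Qu}, the image of $\tr(\lambda_i)$ in $E^0(Y_l)$ is the value of the power series $[2](T)/T$ at $y_i$. In particular it lies in $A$.

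Let $I\subset R$ be the ideal $(y_1^{2l+1},y_2^{l+1})$. Lemma \ref{l:drinfeld} gives a ring homomorphism $A\to R/I$ which sends the three transfers to zero. It sends $u_l$ to $-1$, and so it sends $4(u_l-1)^{l-2}$ to $\pm2^l$.

Comparing coefficients of $T$ in Lemma \ref{l:drinfeld}, we see that $2$ is a unit multiple of $y_1y_2y_3$. Suppose that $(y_1y_2y_3)^l\in I$. Since $y_1,y_2$ is a regular sequence in the local ring $R$, it follows that $y_3^l\in(y_1^{l+1},y_2)$. But $y_3$ and $y_1$ have the same image in the discrete valuation ring $R/(y_2)$, and this image is a uniformiser. This contradiction shows that $2^l\notin I$.
\end{proof}

\section{Iterated commutators in simply connected groups}
\label{s:simply}

In this section we prove Theorems \ref{t:main}, \ref{t:local} and \ref{t:spin}. We treat first the groups $SU(n)$ and $Sp(n)$, whose homology is torsion-free, and then the spin groups.

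\subsection{Torsion-free case}

Let $p$ and $N$ be as in Theorem \ref{t:local}. Let $G$ be $SU(N)$ or $Sp(N/2)$, regarded as a subgroup of $U(N)$ acting on $S^{2N-1}$. The orbit map $G\to S^{2N-1}$ pulls the fundamental class back to $\pm x_{2N-1}$. We orient the sphere so that the sign is positive. By Lemma \ref{l:cocycle}, the Hurewicz image of $e(a)$ is then $a^*x_{2N-1}$ for every $a:X\to G$. Let $s$ be the generator of $H^1(S^1)$.

\begin{lemma}\label{l:rho}
There is a map $\rho:S^1\times\CP^{N-1}\to G$ such that, for $i=p-1$ and $i=N$, the class $\rho^*x_{2i-1}$ is a non-zero multiple of $sy^{i-1}$ in mod $p$ cohomology.
\end{lemma}

\begin{proof}
For $z\in S^1$ and a line $\ell\subset\mathbb C^N$, let $\kappa(z,\ell)\in U(N)$ act as $z$ on $\ell$ and as $1$ on $\ell^\perp$. It is classical that $\kappa^*x_{2i-1}=\pm sy^{i-1}$ (see \cite{Ja}).

For $G=SU(N)$, fix a line $\ell_0$ and put $\rho(z,\ell)=\kappa(z,\ell)\kappa(z,\ell_0)^{-1}$. The classes $x_{2i-1}$ are primitive, and the second factor contributes nothing when $i\geq2$.

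For $G=Sp(N/2)$, let $j$ be the conjugate-linear map which defines the quaternionic structure on $\mathbb C^N$. The line $j\ell$ is orthogonal to $\ell$. Put $\rho(z,\ell)=\kappa(z,\ell)\kappa(\bar z,j\ell)$. This unitary map commutes with $j$, so it lies in $G$. The lines $j\ell$ form the conjugate of the tautological bundle. Hence
$$\rho^*x_{2i-1}=\pm\bigl(sy^{i-1}+(-s)(-y)^{i-1}\bigr).$$
This is $\pm2sy^{i-1}$ when $i$ is even, and both $p-1$ and $N$ are even.
\end{proof}

We also need a self-map of $G$. If $r$ is a positive integer prime to the order of the Weyl group, there is an unstable Adams operation $BG\to BG$ which acts on $H^{2i}(BG;\mathbb Q)$ as multiplication by $r^i$ \cite{Wi}. By the Chinese remainder theorem we may choose $r$ to be a primitive root modulo $p$. Let $\psi:G\to G$ be obtained by looping this operation. Since $H^*(BG;\Z)$ is torsion-free,
\begin{equation}\label{e:psi}
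\psi^*x_{2i-1}=r^ix_{2i-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:local}(1)]
Let $k=p-1$ and $m=p(p-2)$. We show that $c_k(\id,\psi)$ is non-trivial in $\HH(G)_{(p)}$. The hypothesis $N>(p-1)^2$ means that $m\leq N-2$. Put
$$Z=(S^1\times\CP^m)^k\times(S^1\times\CP^{N-1}).$$
Number the first $k$ factors by $1,\dots,k$ and the last one by $0$. Let $s_i,y_i$ be the cohomology generators of the $i$-th factor. Let $\rho_i:Z\to G$ be the projection to that factor followed by the restriction of $\rho$. Define
$$\varphi=\rho_1\cdots\rho_k\rho_0:Z\longrightarrow G.$$

We apply Lemma \ref{l:symbol}. Put
$$\tau_i=J(\rho_i)-1,\qquad\theta_i=\omega_1(\tau_i),\qquad\theta=\omega_1(J(\varphi)-1),\qquad\xi=\omega_0(e(\varphi)).$$
By Lemma \ref{l:rho}, $\theta_i$ is a non-zero multiple of $[s_iy_i^{p-2}]$. The class $x_{2N-1}$ is primitive and $y_i^{N-1}=0$ for $i\geq1$. So $\xi=\varphi^*x_{2N-1}$ is a non-zero multiple of $s_0y_0^{N-1}$. From \eqref{e:psi} we obtain
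$$\omega_1(J(\psi\circ\varphi)-1)=r^{p-1}\theta=\theta,\qquad\omega_0(e(\psi\circ\varphi))=r^N\xi.$$
Let $c=c_k(\varphi,\psi\circ\varphi)$. By Proposition \ref{p:comm}, the class $e(c)$ lies in $F^k$ and
\begin{equation}\label{e:symbol}
\omega_k(e(c))=(r^N-1)\,\theta^k\xi.
\end{equation}

We now compute $\theta^k\xi$. Since $J(\varphi)=\prod_i(1+\tau_i)$ and $\omega_1$ vanishes on $F^2$, we have $\theta=\theta_0+\cdots+\theta_k$. The $\theta_i$ commute with one another because the $\tau_i$ do. The ideal $s_iH^*Z$ is a $\Lambda$-submodule with square zero, so $\theta_i^2=0$ for all $i$ and $\theta_0\xi=0$. Therefore
$$\theta^k\xi=k!\,\theta_1\cdots\theta_k\,\xi.$$
The submodule $s_0s_1\cdots s_kH^*Z$ is a direct summand of $H^*Z$, isomorphic to $H^*(\CP^m)^{\otimes k}\otimes H^*(\CP^{N-1})$. Under this isomorphism $\theta_1\cdots\theta_k\xi$ is a non-zero multiple of the class in Lemma \ref{l:algebra}. Hence it is non-zero.

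The integer $k!=(p-1)!$ is prime to $p$. So is $r^N-1$, because $r$ is a primitive root and $p-1$ does not divide $N$. Thus \eqref{e:symbol} shows that $e(c)\neq0$ in $\pi^{2N-1}(Z)_{(p)}$. By the last statement of Proposition \ref{p:comm}, $c^i$ is non-trivial for every $i$ prime to $p$. By \eqref{e:test} the same holds for the powers of $c_k(\id,\psi)$. This element therefore survives localisation, and $\nil\HH(G)_{(p)}\geq k+1=p$.
\end{proof}

\subsection{Non-torsion-free case}

At odd primes the spin groups can be compared with the symplectic groups. For $n\geq2$ let $b_n:S^{2n-1}\to Spin(2n)$ be a lift of the clutching function of the tangent bundle of $S^{2n}$. Its composite with the orbit map $Spin(2n)\to S^{2n-1}$ has degree $\pm2$, and it becomes nullhomotopic in $SO(2n+1)$.

\begin{proof}[Proof of Theorem \ref{t:local}(2)]
Write $N=2n$. By Friedlander's theorem \cite{Fr} there is a homotopy equivalence $BSpin(2n+1)_{(p)}\simeq BSp(n)_{(p)}$. Thus $\HH(Spin(2n+1))_{(p)}\cong\HH(Sp(n))_{(p)}$, and part (1) applies.

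Let $i:Spin(2n+1)\to Spin(2n+2)$ be the inclusion. Since $p$ is odd, the product of $b_{n+1}$ and $i$ is a $p$-local equivalence
$$S^{2n+1}\times Spin(2n+1)\longrightarrow Spin(2n+2).$$
Hence $i$ has a $p$-local left homotopy inverse $i'$. As $i$ is a group homomorphism, $f\mapsto i\circ f\circ i'$ is an injective homomorphism from $\HH(Spin(2n+1))_{(p)}$ to $\HH(Spin(2n+2))_{(p)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $\varepsilon<1$ and $\rank G>8$. The universal cover $\widetilde G$ is then one of $SU(N)$, $Sp(N/2)$, $Spin(N+1)$ and $Spin(N+2)$, with $N$ even in the last three cases. In each case $N\geq\rank G$, and the order of the centre divides $4N$.

By the prime number theorem, the number of primes in the interval $[(1-\varepsilon)\sqrt N,\sqrt N]$ is asymptotic to $2\varepsilon\sqrt N/\log N$. For large $N$ these primes exceed $N^{1/3}$, so at most four of them divide $N(N-1)$. The number of them for which $p-1$ divides $N$ is at most the number of divisors of $N$, which is $O(N^{1/4})$. Thus, for all large $N$, the interval contains an odd prime $p$ which does not divide $N$ and satisfies the hypotheses of Theorem \ref{t:local}.

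The covering homomorphism $\widetilde G\to G$ is an equivalence at this prime. Therefore
\[
\nil\HH(G)\geq\nil\HH(G)_{(p)}=\nil\HH(\widetilde G)_{(p)}\geq p\geq(1-\varepsilon)\sqrt{\rank G}.\qedhere
\]
\end{proof}

At the prime $2$, Rao used Morava $K$-theory to show that $Spin(n)$ is not homotopy nilpotent for $n\geq7$ \cite{Rao}. That result concerns commutators defined on products of many copies of the group. Proposition \ref{p:two} allows us to find long commutators defined on a single copy.

\begin{proof}[Proof of Theorem \ref{t:spin}]
Let $l=\lfloor(n-1)/3\rfloor$. We must show that the class is at least $l-1$. The group $\HH(Spin(2n))$ is non-trivial, so we may assume that $l\geq3$.

Let $Spin(2n)$ act on $S^{2n-1}$, and let $R_0\in O(2n)$ be a reflection which fixes $o$. Let $\sigma$ be the automorphism of $Spin(2n)$ which covers conjugation by $R_0$. Since $R_0^*\iota=-\iota$, equation \eqref{e:def} gives $e(\sigma\circ\varphi)=-e(\varphi)$ and $J(\sigma\circ\varphi)=J(\varphi)$ for every $\varphi:X\to Spin(2n)$. By Proposition \ref{p:comm},
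\begin{equation}\label{e:spin}
e\bigl(c_k(\varphi,\sigma\circ\varphi)\bigr)=-2(J(\varphi)-1)^ke(\varphi).
\end{equation}

The space $Y_l$ has dimension $6l\leq2n-2$. So each $\lambda_i$ embeds in the trivial bundle with fibre $o^\perp=\mathbb R^{2n-1}$. Using reflections of this space, define
$$a=(-R_{\lambda_1})(-R_{\lambda_2})(-R_{\lambda_3}):Y_l\longrightarrow SO(2n-1).$$
The map $\RP^{2n-2}\to SO(2n-1)$, $\ell\mapsto-R_\ell$, is an isomorphism on fundamental groups. Hence $a$ induces $w_1(\lambda_1)+w_1(\lambda_2)+w_1(\lambda_3)=0$ on fundamental groups, and it lifts to a map $\tilde a:Y_l\to Spin(2n-1)\subset Spin(2n)$. This map fixes $o$, so $e(\tilde a)=0$. The map $-1$ of $\mathbb R^{2n-1}$ has degree $-1$, so Lemma \ref{l:J} gives $J(\tilde a)=u_l$.

We also have $e(b_n)=\pm2\iota$ and $J(b_n)=1$. Let $\varphi:S^{2n-1}\times Y_l\to Spin(2n)$ be the product $b_n\tilde a$. By Lemma \ref{l:cocycle}, $e(\varphi)=\pm2\iota$ and $J(\varphi)=u_l$. For $k=l-2$ the right-hand side of \eqref{e:spin} is $\mp4(u_l-1)^{l-2}\iota$. This is non-zero by Proposition \ref{p:two}, since $\pi^*(S^{2n-1}\times Y_l)$ is free over $\pi^*(Y_l)$ on $1$ and $\iota$. By \eqref{e:test}, $c_{l-2}(\id,\sigma)$ is non-trivial, as required.
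\end{proof}

\section{\=Oshima's conjecture for groups with an outer automorphism}
\label{s:outer}

In this section $\widetilde G$ is a simply connected compact Lie group, $C$ is a subgroup of its centre and $G=\widetilde G/C$. By covering space theory, $[X,\widetilde G]$ is a normal subgroup of $[X,G]$. The quotient embeds in $\operatorname{Hom}(\pi_1X,C)$, so $[X,\widetilde G]$ contains all commutators.

A unitary representation $V$ of $\widetilde G$ defines a class $\beta(V)\in K^{-1}(\widetilde G)$ and a homomorphism
$$\beta_V:[X,\widetilde G]\longrightarrow K^{-1}(X),\qquad\beta_V(h)=h^*\beta(V).$$
We will use the following result.

\begin{lemma}[Hodgkin \cite{Ho}]\label{l:hodgkin}
The ring $K^*(\widetilde G)$ is the exterior algebra over $\Z$ on the classes $\beta(V)$, where $V$ runs over the fundamental representations of $\widetilde G$.\qed
\end{lemma}

Suppose that $V$ is irreducible, so that $C$ acts on it through a character $\chi$. Let $L=\widetilde G\times_C\mathbb C$ be the line bundle over $G$ associated to $\chi$. There is an isomorphism of bundles
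\begin{equation}\label{e:iso}
L\otimes V\longrightarrow G\times V,\qquad[\tilde g,t]\otimes v\longmapsto(\tilde gC,\,t\,\tilde gv).
\end{equation}
The next lemma plays the role of Lemma \ref{l:cocycle}. It is an instance of the action of line bundles which is familiar from twisted $K$-theory \cite{AS}.

\begin{lemma}\label{l:conj}
For $a\in[X,G]$ and $h\in[X,\widetilde G]$ we have $\beta_V(aha^{-1})=a^*L\cdot\beta_V(h)$.
\end{lemma}

\begin{proof}
An automorphism of a complex vector bundle over $X$ defines a class in $K^{-1}(X)$. The pullback of \eqref{e:iso} along $a$ identifies the automorphism $1\otimes h$ of $a^*L\otimes V$ with the automorphism $aha^{-1}$ of $X\times V$. Their classes are the two sides of the equation.
\end{proof}

\begin{proposition}\label{p:outer}
Let $\sigma$ be an automorphism of $\widetilde G$ which preserves $C$. Suppose that $V$ and $\sigma^*V$ are distinct fundamental representations. If $k\geq1$ and $(L-1)^k\neq0$ in $K^0(G)$, then $c_k(\id,\sigma)$ is non-trivial in $\HH(G)$.
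\end{proposition}

\begin{proof}
Let $X=\widetilde G\times G$, with projections $h$ and $g$, and put $h'=\sigma\circ h$ and $g'=\sigma\circ g$. Let $\varphi=hg:X\to G$. Then $\sigma\circ\varphi=h'g'$. Left translation by $\widetilde G$ lifts to $L$, so $\varphi^*L=L$. In $[X,G]$ we have
$$[hg,h'g']=h\cdot(gh'g^{-1})\cdot[g,g']\cdot(g'hg'^{-1})^{-1}\cdot h'^{-1}.$$
All five factors lie in $[X,\widetilde G]$. By Lemma \ref{l:conj},
$$\beta_V([\varphi,\sigma\circ\varphi])=(L-1)\beta(\sigma^*V)-(\sigma^*L-1)\beta(V)+\beta_V([g,g']).$$
The last term is pulled back from $G$. The same lemma gives
$$\beta_V(c_k(\varphi,\sigma\circ\varphi))=(L-1)^{k-1}\beta_V([\varphi,\sigma\circ\varphi]).$$
By Lemma \ref{l:hodgkin} and the K\"unneth theorem, $K^*(X)$ is a free $K^*(G)$-module with a basis containing $1$, $\beta(V)$ and $\beta(\sigma^*V)$. The coefficient of $\beta(\sigma^*V)$ in the last expression is $(L-1)^k\neq0$. The result follows from \eqref{e:test}.
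\end{proof}

The $K$-theory of such quotients was studied in \cite{Pe,HS}. We give a short proof of the part that we need. Let $R(C)$ be the complex representation ring of $C$.

\begin{lemma}\label{l:order}
Let $p$ be a prime and suppose that $C$ is a $p$-group. Let $\nu>1$ be a power of $p$ which divides the dimension of every fundamental representation on which $C$ acts non-trivially. If $(\chi-1)^k\neq0$ in $R(C)/\nu$, then $(L-1)^k\neq0$ in $K^0(G)$.
\end{lemma}

\begin{proof}
We first show that, for each fundamental representation $W$, the mod $\nu$ reduction of $\beta(W)$ is pulled back from $K^{-1}(G;\Z_\nu)$. This is clear if $C$ acts trivially on $W$. Otherwise let $w=\dim W$, and let $L_W$ be the line bundle associated to the central character of $W$. The isomorphism \eqref{e:iso} for $W$ is a nullhomotopy of $w(L_W-1)$. It determines a lift of $L_W-1:G\to BU$ to the homotopy fibre of multiplication by $w$, and hence a class in $K^{-1}(G;\Z_w)$. Over $\widetilde G$ the bundle $L_W$ is canonically trivial, and the isomorphism becomes the map $\widetilde G\to U(W)$. So the class pulls back to the reduction of $\pm\beta(W)$. Since $\nu$ divides $w$, we can reduce it further modulo $\nu$.

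Complex $K$-theory with coefficients in $\Z_\nu$ has a unital multiplication compatible with reduction from integral $K$-theory \cite{AT}. Take products of the classes just constructed, including the empty product. By Lemma \ref{l:hodgkin} they restrict to a basis of $K^*(\widetilde G;\Z_\nu)$. The Leray--Hirsch theorem for the homotopy fibration
$$\widetilde G\longrightarrow G\longrightarrow BC$$
now shows that $K^0(BC;\Z_\nu)\to K^0(G;\Z_\nu)$ is injective. By Atiyah's completion theorem \cite{At} the source is $R(C)/\nu$, because the augmentation ideal is nilpotent modulo $\nu$. The image of $(\chi-1)^k$ is the reduction of $(L-1)^k$.
\end{proof}

In Table \ref{tab1} we list the data for the groups in Theorem \ref{t:conj}, where $q$ is a power of the prime $p$. The fifth column gives the dimensions of the fundamental representations on which $C$ acts non-trivially. In each case $\sigma$ is an outer automorphism of order two.

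\begin{table}[ht]
\begin{center}
\caption{}
\label{tab1}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c c c c c|}
\hline
$G$&$C$&$V$&$\sigma^*V$&dimensions&$\nu$\\
\hline
$SO(2n)$&$\Z_2$&$\Delta^+$&$\Delta^-$&$2^{n-1}$&$2^{n-1}$\\
$PU(q)$&$\Z_q$&$\mathbb C^q$&$(\mathbb C^q)^*$&$\binom qi$, $0<i<q$&$p$\\
$E_6/\Z_3$&$\Z_3$&$\mathbb C^{27}$&$(\mathbb C^{27})^*$&$27$, $351$&$27$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}[Proof of Theorem \ref{t:conj}]
In each row of the table $\chi$ generates the character group of $C$. By Proposition \ref{p:outer} and Lemma \ref{l:order}, the commutator $c_k(\id,\sigma)$ is non-trivial whenever $(\chi-1)^k\neq0$ in $R(C)/\nu$.
\begin{enumerate}[(1)]
\item Let $G=SO(2n)$. The automorphism $\sigma$ is conjugation by a reflection, and it exchanges the half-spin representations $\Delta^\pm$. Since $\chi^2=1$, we have
$$(\chi-1)^{n-1}=(-2)^{n-2}(\chi-1).$$
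This is non-zero modulo $2^{n-1}$, so $\nil\HH(SO(2n))\geq n$.

The automorphism $\sigma$ descends along the covering $\pi:SO(2n)\to PSO(2n)$, and
$$c_{n-1}(\id,\sigma)\circ\pi=\pi\circ c_{n-1}(\id,\sigma).$$
The right-hand side is essential, because a nullhomotopy would lift to $SO(2n)$. Hence $\nil\HH(PSO(2n))\geq n$.

\item Let $G=PU(q)$ and let $\sigma$ be complex conjugation. Since $q\geq3$, the standard representation is not isomorphic to its dual. We have $R(C)/p=\F_p[\chi]/((\chi-1)^q)$, and in this ring $(\chi-1)^{q-1}\neq0$. Thus $\nil\HH(PU(q))\geq q$.

\item Let $G=E_6/\Z_3$. From $\chi^3=1$ we obtain $(\chi-1)^3=-3\chi(\chi-1)$. Therefore
$$(\chi-1)^6=9\chi^2(\chi-1)^2=9(\chi^2+\chi-2).$$
This is non-zero modulo $27$, so $\nil\HH(G)\geq7$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The category of $SU(n)$ is $n-1$ \cite{Si}, so for this group \eqref{e:conj} asserts that Whitehead's upper bound is attained. The square root in Theorem \ref{t:main} has two sources. The factor $k!$ in the proof of Theorem \ref{t:local} forces $k<p$, and Lemma \ref{l:algebra} uses a projective space of complex dimension about $p^2$. We do not know whether $\nil\HH(SU(n))$ grows linearly with $n$.
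\end{remark}

\end{document}
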